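# Counting cubic surfaces with two slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the formula of Deopurkar, Patel, and Tseng for the number of times a general cubic surface occurs in a four-dimensional family. We read off the equivariant class of the orbit closure from two affine spaces of cubic forms. The only enumerative input is the count of 27 lines. The same calculation gives the degree of the orbit closure of every smooth cubic surface.

## 1. Introduction

Cubic surfaces depend on four moduli, so a four-dimensional family of them typically contains a general one finitely many times. Deopurkar, Patel, and Tseng [DPT] discovered that a single Chern class formula gives this number. We show that their formula follows quickly from the fact that a smooth cubic surface contains 27 lines.

A *family of cubic surfaces* is a flat proper morphism each of whose geometric fibers is isomorphic to a cubic in $\mathbf P^3$, possibly singular. We write $\mathcal M$ for the GIT moduli space of cubic surfaces.

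**Theorem 1.0.1** ([DPT]). *Let $\pi\colon\mathcal X\to B$ be a good family of cubic surfaces over a proper four-dimensional base, with semistable general fiber. Let $\mu\colon B\dashrightarrow\mathcal M$ be the moduli map, and put $\mathcal V=\pi_*(\omega_\pi^{-1})$ and $v_i=c_i(\mathcal V)$. Then*
$$\deg\mu=1080\int_B\left(v_1^2v_2-v_1v_3+9v_4\right).$$

Goodness is the same condition as in [DPT], and is recalled in Definition 2.4.1. It holds, for instance, if every fiber is semistable or has finitely many automorphisms.

### 1.1. Degree of the orbit closure

The best-known case of the theorem says that the closure of the $\mathrm{PGL}_4$-orbit of a general cubic surface has degree $96120$ in $\mathbf P^{19}$. Aluffi and Faber [AF] solved the corresponding problem for plane curves, and Ranestad and Sturmfels [RS] posed it for cubic surfaces. Brustenga i Moncusí, Timme, and Weinstein [BTW] found the number numerically, and Cazzador and Skauli [CS] began an approach by blow-ups. It was proved in [DPT].

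### 1.2. The equivariant class of the orbit closure

Let $V$ be a four-dimensional vector space, $G=\mathrm{GL}(V)$, and $W=\operatorname{Sym}^3V\otimes\det V^{-1}$. For $F\in W$, let $Z_F$ be the closure of the orbit $G\cdot F$. As in [DPT], we deduce Theorem 1.0.1 from a statement in the equivariant Chow ring.

**Theorem 1.2.1** ([DPT]). *For general $F\in W$, we have*
$$[Z_F]=1080\left(v_1^2v_2-v_1v_3+9v_4\right)\in A^4_G(W),\qquad v_i=c_i(V).$$

There are five coefficients to find. The proof in [DPT] obtains linear relations among them from eight test families. Their bases are $\mathbf P^4$, two compactifications of $M_{0,7}$, a blown-up Hilbert scheme, and (four times) the stack $B\mathbf G_m$. We use instead slices through two cubic forms, each fixed by a two-dimensional torus:
$$F_1=x(yz+w^2),\qquad F_2=xz^2+yw^2 .$$
The first slice shows that $F_1\notin Z_F$, which leaves two unknown coefficients. The second slice meets $Z_F$ in $27\cdot2$ toric surfaces, and their class determines both unknowns.

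### 1.3. The orbit closure problem

Each test family in [DPT] must be shown to avoid the boundary of $Z_F$. This is done there with variation of GIT for pairs, simultaneous resolution, and a study of limits of six points in the plane. Slices remove this difficulty. The intersection of $Z_F$ with a slice is automatically reduced and of the expected dimension, and the open orbit is dense in it (Lemma 2.5.1).

Several of the ideas we use are borrowed.

- The strategy of undetermined coefficients and Proposition 2.4.2 come from [DPT].
- Obtaining relations from fixed points outside $Z_F$ is the method of isotrivial families in [DPT], and earlier of Rimányi's restriction equations [Ri].
- Restricting a class to a normal slice appears in Fehér and Patakfalvi [FP]. The closest precedent for our use of it is the computation by Domokos, Fehér, and Rimányi [DFR] for the codimension-one orbits of nets of conics.
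- Section 3.1 is an elementary argument in the spirit of Luna's slice theorem [Lu], a version of which is also used in [DPT].
- The two ramification points on a line, used in Section 3.2, are classical. They also appear in the first two families of [DPT].

Our contribution is the choice of the two slices and the observation that they suffice. No result of [DPT] is assumed.

### 1.4. Further remarks

It is asked in [DPT] how the class changes when the surface acquires Eckardt points. For smooth surfaces, the second slice gives the answer with little extra work.

**Theorem 1.4.1.** *If $F$ defines a smooth surface with $e$ Eckardt points and automorphism group $\Gamma_F$, then*
$$|\Gamma_F|\,[Z_F]=1080\left(v_1^2v_2-v_1v_3+9v_4\right)-24e\left(v_1^2v_2-v_1v_3-15v_4\right).$$
*In particular, its orbit closure in $\mathbf P^{19}$ has degree $(96120-1560e)/|\Gamma_F|$.*

### 1.5. Organization

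Section 2 contains background, the passage from classes to degrees, and two lemmas. Section 3 treats the two slices, and Section 4 proves Theorems 1.2.1 and 1.0.1. Section 5 proves Theorem 1.4.1 and is not needed for the main theorem.

## 2. Preliminaries

### 2.1. Notation and conventions

We work with schemes of finite type over an algebraically closed field of characteristic zero. We regard $V=\langle x,y,z,w\rangle$ as the space of linear forms on $\mathbf P^3$. Then $W$ is the space of cubic forms, with the action
$$g\cdot F=g(F)/\det g .$$
A scalar $\lambda$ acts by $\lambda^{-1}$. Hence the orbits are the same as for the untwisted action, and the stabilizer $\Gamma_F$ of $F\ne0$ is the group of projective automorphisms of the surface $F=0$. The tangent space to the orbit at $F$ is
$$J(F)=V\cdot\langle\partial_xF,\partial_yF,\partial_zF,\partial_wF\rangle .$$
We call $F$ *smooth* if its surface is smooth.

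### 2.2. Moduli of cubic surfaces

We use the following classical facts.

1. A smooth cubic surface contains exactly 27 lines, and a general one has no nontrivial automorphisms [Do, Chapter 9].
2. A smooth $F$ is GIT stable [MFK, Proposition 4.2]. Thus $\Gamma_F$ is finite, $Z_F$ has codimension $20-16=4$, and $G\cdot F$ is set-theoretically a fiber of the quotient map $q\colon W^{ss}\to\mathcal M$.
3. The discriminant $\Delta$ is an $\mathrm{SL}(V)$-invariant polynomial of degree 32 on $W$ that vanishes exactly at the singular forms [GKZ, Chapter 13]. Thus $\Delta(g\cdot F)=(\det g)^{-8}\Delta(F)$.

### 2.3. Equivariant Chow groups

We follow [EG]. We have $A_G^*(W)=\mathbf Z[v_1,\dots,v_4]$, so for each smooth $F$ there are integers $n_i$ with
$$[Z_F]=n_1v_1^4+n_2v_1^2v_2+n_3v_1v_3+n_4v_2^2+n_5v_4. \tag{2.1}$$

Let $T\subset G$ be a two-dimensional torus with coordinates $s,t$. Write its characters additively, with $\sigma,\tau$ corresponding to $s,t$. The $T$-equivariant Chow ring of any representation of $T$ is $\mathbf Z[\sigma,\tau]$, and equivariant pull-backs between representations are the identity on this ring. The class of a subrepresentation is the product of the weights of the quotient.

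We write $[Z_F]_T\in\mathbf Z[\sigma,\tau]$ for the restriction of (2.1) to $T$. It is obtained by replacing the $v_i$ with the elementary symmetric functions of the weights of $T$ on $V$.

### 2.4. Good families

**Definition 2.4.1.** A family of cubic surfaces is *good* if, for all $F$ in some dense open subset of $W$, no fiber has an equation in $Z_F\setminus G\cdot F$.

**Proposition 2.4.2.** *Let $\pi$ be as in Theorem 1.0.1. Let $F$ be general, and write $[Z_F]=P(v_1,\dots,v_4)$. Then $\deg\mu=\int_BP(c_1(\mathcal V),\dots,c_4(\mathcal V))$.*

*Proof.* Both sides are additive in the fundamental cycle of $B$, so assume that $B$ is integral.

On each fiber we have $\omega^{-1}=\mathcal O(1)$. By cohomology and base change, $\mathcal V$ is a vector bundle of rank 4, and $\mathcal X$ embeds in $\operatorname{Proj}\operatorname{Sym}\mathcal V$ with $\mathcal O(1)|_{\mathcal X}=\omega_\pi^{-1}$. It is cut out by a section of $\mathcal O(3)\otimes\mathcal L$ for a line bundle $\mathcal L$ on $B$. Adjunction gives $\omega_\pi=\mathcal O(-1)\otimes\pi^*(\det\mathcal V\otimes\mathcal L)$. Since $\pi_*\mathcal O_{\mathcal X}=\mathcal O_B$, it follows that $\mathcal L=\det\mathcal V^{-1}$. The equation of $\mathcal X$ is therefore a section $\xi$ of
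$$\mathcal W=\operatorname{Sym}^3\mathcal V\otimes\det\mathcal V^{-1}.$$

If $\mathcal F$ is the frame bundle of $\mathcal V$, then $\mathcal W=(\mathcal F\times W)/G$. Put $\mathcal Z=(\mathcal F\times Z_F)/G$. Flat pull-back along $\mathcal F\times W\to W$ gives $[\mathcal Z]=P(c(\mathcal V))\cap[\mathcal W]$. Hence the integral in the statement is the degree of $\xi^![\mathcal Z]$.

By generic smoothness, $G\cdot F$ is the scheme-theoretic fiber of $q$ over $q(F)$. By goodness, $\xi$ avoids the boundary $Z_F\setminus G\cdot F$ in every fiber. So the scheme $\xi^{-1}(\mathcal Z)$ is the fiber of $\mu$ over $q(F)$, taken in the semistable locus of $B$. As $q(F)$ is general, this fiber consists of $\deg\mu$ reduced points, and it is empty if $\mu$ is not dominant. A reduced component of the expected dimension has intersection multiplicity one [Fu, Proposition 7.1]. ∎

### 2.5. Slices and torus orbits

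Let $A=F_0+N\subset W$ be an affine subspace, where $N$ is a linear subspace. Set
$$A^\circ=\{E\in A: J(E)+N=W\}.$$
This is open in $A$, and is preserved by every element of $G$ that preserves $A$.

**Lemma 2.5.1.** *Let $F$ be smooth. The scheme $Z_F\cap A^\circ$ is reduced, each of its components has codimension 4 in $A^\circ$, and $G\cdot F\cap A^\circ$ is open and dense in it.*

*Proof.* The action map $m\colon G\times A^\circ\to W$ has surjective differential at every point $(1,E)$. By equivariance, it is smooth. Taking preimages under a smooth map preserves reducedness and codimension, and commutes with closure. It remains to note that $m^{-1}(Z_F)=G\times(Z_F\cap A^\circ)$ and $m^{-1}(G\cdot F)=G\times(G\cdot F\cap A^\circ)$. ∎

The next lemma is a standard computation of an equivariant multiplicity (compare [Br]).

**Lemma 2.5.2.** *Let a two-dimensional torus $T$ act diagonally on $N=\mathbf A^n$, with coordinates $u_l$ and weights $\chi_l$. Let $E\in N$. Suppose that $u_i(E)u_j(E)\neq0$, that $\chi_i$ and $\chi_j$ are independent, and that $\chi_l\in\mathbf Q_{\ge0}\chi_i+\mathbf Q_{\ge0}\chi_j$ whenever $u_l(E)\ne0$. Then, with $T_E$ the stabilizer of $E$,*
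$$|T_E|\,[\overline{T\cdot E}]=|\det(\chi_i,\chi_j)|\prod_{l\ne i,j}\chi_l .$$

*Proof.* Put $Y=\overline{T\cdot E}$, and let $N'$ be the $(u_i,u_j)$-plane. On $Y$, some power of each $u_l$ is a constant times a monomial in $u_i$ and $u_j$. So the projection $p\colon Y\to N'$ is finite. The composite $T\to Y\to N'$ has degree $|\det(\chi_i,\chi_j)|$, so $\deg p=|\det(\chi_i,\chi_j)|/|T_E|$.

For $\lambda\in\mathbf A^1$, let $p_\lambda\colon Y\to N$ multiply all coordinates other than $u_i,u_j$ by $\lambda$. These maps form an equivariant map $Y\times\mathbf A^1\to N\times\mathbf A^1$, which is finite because $p$ is. Therefore
$$[Y]=p_{1*}[Y]=p_{0*}[Y]=(\deg p)[N'],$$
and $[N']=\prod_{l\neq i,j}\chi_l$. ∎

## 3. Test slices

### 3.1. The first slice

Put $U=\langle y,z,w\rangle$ and $Q=yz+w^2$. The surface defined by $F_1=xQ$ is the union of a quadric cone and a plane. The form $F_1$ is fixed by the four-dimensional group $H=\mathbf G_m\times\mathrm{SO}(Q)$, where $\mathbf G_m$ scales $x$ and $\mathrm{SO}(Q)$ acts on $U$.

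**Proposition 3.1.1.** *If $F$ is smooth, then $F_1\notin Z_F$.*

*Proof.* We have $J(F_1)=x^2U\oplus x\operatorname{Sym}^2U\oplus QU$. Choose an $\mathrm{SO}(Q)$-stable complement $K$ of $QU$ in $\operatorname{Sym}^3U$, so that $\dim K=7$. Then
$$A=\{xQ+ux^3+h: u\in\mathbf A^1,\ h\in K\}$$
is an $H$-stable affine space of dimension 8, and $F_1\in A^\circ$.

An element $\lambda\in\mathbf G_m$ multiplies $u$ by $\lambda^2$ and $\Delta$ by $\lambda^{-8}$. So the function
$$\varphi=u^4\Delta$$
on $A$ is $H$-invariant. It vanishes at $F_1$. It does not vanish at any smooth form, because a form with $u=0$ is singular at $[1:0:0:0]$.

By Lemma 2.5.1, the set $G\cdot F\cap A^\circ$ is empty or of dimension 4. The group $H$ acts on it with finite stabilizers, so it is a finite union of $H$-orbits. Hence $\varphi$ takes finitely many values on it, all nonzero. By density, $\varphi$ takes only these values on $Z_F\cap A^\circ$. Thus $F_1\notin Z_F$. ∎

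**Corollary 3.1.2.** *For every smooth $F$, there are integers $\alpha,\beta$ such that*
$$[Z_F]=\alpha\,(v_1^2v_2-v_1v_3)+\beta\,v_4 .$$

*Proof.* The torus $\operatorname{diag}(s,t,t^{-1},1)$ fixes $F_1$. Since $F_1\notin Z_F$, the pull-back of $[Z_F]$ to this fixed point is zero. On this torus, $(v_1,v_2,v_3,v_4)=(\sigma,-\tau^2,-\sigma\tau^2,0)$. So (2.1) gives
$$n_1\sigma^4-(n_2+n_3)\sigma^2\tau^2+n_4\tau^4=0 .$$
Hence $n_1=n_4=0$ and $n_3=-n_2$. ∎

### 3.2. The second slice

The form $F_2=xz^2+yw^2$ defines a cubic scroll. From now on, $A$ denotes the six-dimensional affine space of forms
$$xz^2+yw^2+u_1y^2z+u_2y^3+u_3xy^2+u_4x^2y+u_5x^3+u_6x^2w, \tag{3.1}$$
and $T$ denotes the torus $\operatorname{diag}(t/s,\,s/t,\,s,\,t)$. This torus fixes $F_2$ and acts on the six remaining monomials with the following weights.

| $l$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| monomial | $y^2z$ | $y^3$ | $xy^2$ | $x^2y$ | $x^3$ | $x^2w$ |
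| $\chi_l$ | $2\sigma-3\tau$ | $2\sigma-4\tau$ | $-2\tau$ | $-2\sigma$ | $2\tau-4\sigma$ | $2\tau-3\sigma$ |

These are exactly the cubic monomials outside $J(F_2)=V\cdot\langle z^2,w^2,xz,yw\rangle$, so $F_2\in A^\circ$. The subgroup $s=t$ has only negative weights, so $F_2$ lies in the closure of every $T$-orbit in $A$. The closed $T$-stable set $A\setminus A^\circ$ is therefore empty:
$$A^\circ=A .$$

We now count the ways of putting a smooth cubic in the form (3.1).

**Proposition 3.2.1.** *If $F$ is smooth, the set $\{g\in G:g\cdot F\in A\}$ consists of exactly 54 cosets $Tg$. They correspond to the choices of a line $L$ on the surface and an ordering of two distinguished points of $L$.*

*Proof.* The full diagonal torus scales the coefficients of $xz^2$ and $yw^2$ independently, and $T$ is the subgroup that fixes both. So the cosets correspond to the coordinate systems $(x,y,z,w)$, each coordinate taken up to a scalar, in which $F$ involves only the eight monomials of (3.1), with the first two coefficients nonzero. In such coordinates, $\{x=y=0\}$ is one of the 27 lines. We show that each line $L$ arises from exactly two such systems.

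In any coordinates with $L=\{x=y=0\}$, write
$$F\equiv x\,q_1(z,w)+y\,q_2(z,w)\pmod{(x,y)^2}.$$
The pencil $\langle q_1,q_2\rangle$ on $L$ is independent of the coordinates. It has no base point, since a base point would be a singular point of the surface. So it defines a double cover $L\to\mathbf P^1$. Up to scalars it contains exactly two squares, one for each ramification point.

In a coordinate system of the required kind, these squares must be $z^2$ and $w^2$. Choose one of their two orderings. This determines $z$ and $w$ up to scalars and up to adding linear forms in $x,y$. The condition $F\equiv xz^2+yw^2$ then determines $x$ and $y$ up to scalars. We now have
$$F=xz^2+yw^2+z\,r_1(x,y)+w\,r_2(x,y)+c(x,y),$$
with $r_1,r_2$ quadratic and $c$ cubic. Substituting $z+\ell_1(x,y)$ for $z$ and $w+\ell_2(x,y)$ for $w$ adds $2x\ell_1$ to $r_1$ and $2y\ell_2$ to $r_2$. Exactly one choice of $\ell_1,\ell_2$ makes $r_1$ a multiple of $y^2$ and $r_2$ a multiple of $x^2$. So each ordering gives exactly one coordinate system. ∎

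Choose representatives $g_1,\dots,g_{54}$ of these cosets, and put $E_\nu=g_\nu\cdot F$. By Lemma 2.5.1, the intersection $Z_F\cap A$ is proper and reduced, and it is the union of the surfaces $\overline{T\cdot E_\nu}$. In particular, $[Z_F]_T=[Z_F\cap A]$.

The map $g\mapsto g\cdot F$ is $|\Gamma_F|$-to-one from the union of the cosets onto $G\cdot F\cap A$. It is $|T_{E_\nu}|$-to-one from $Tg_\nu$ onto $T\cdot E_\nu$. Therefore
$$|\Gamma_F|\,[Z_F]_T=\sum_{\nu=1}^{54}|T_{E_\nu}|\,[\overline{T\cdot E_\nu}]. \tag{3.2}$$

**Proposition 3.2.2.** *For general $F$, we have*
$$[Z_F]_T=1080\,\sigma\tau\left((\sigma+\tau)^2-9(\sigma-\tau)^2\right).$$

*Proof.* The locus $u_1u_6=0$ in $A$ is five-dimensional and $T$-stable. So its $G$-translates sweep out a set of dimension at most $16+5-2=19$. For general $F$, then, $\Gamma_F$ is trivial and every $E_\nu$ has $u_1u_6\ne0$. The table gives $|\det(\chi_1,\chi_6)|=5$ and
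$$5\chi_l=(12-2l)\chi_1+(2l-2)\chi_6\qquad(l=2,3,4,5). \tag{3.3}$$
So Lemma 2.5.2 applies to every $E_\nu$ with $(i,j)=(1,6)$, and (3.2) becomes
$$[Z_F]_T=54\cdot5\cdot\chi_2\chi_3\chi_4\chi_5=1080\,\sigma\tau\,(2\sigma-4\tau)(2\tau-4\sigma).$$
The product of the last two factors is $(\sigma+\tau)^2-9(\sigma-\tau)^2$. ∎

## 4. The equivariant orbit class

### 4.1. Proof of Theorem 1.2.1

The weights of $T$ on $V$ are $\tau-\sigma,\ \sigma-\tau,\ \sigma,\ \tau$. So the total Chern class of $V$ restricts to $(1-(\sigma-\tau)^2)(1+\sigma)(1+\tau)$, which gives
$$v_1=\sigma+\tau,\quad v_2=\sigma\tau-(\sigma-\tau)^2,\quad v_3=-(\sigma+\tau)(\sigma-\tau)^2,\quad v_4=-\sigma\tau(\sigma-\tau)^2 .$$
In the notation of Corollary 3.1.2, it follows that
$$[Z_F]_T=\sigma\tau\left(\alpha(\sigma+\tau)^2-\beta(\sigma-\tau)^2\right). \tag{4.1}$$
Comparing with Proposition 3.2.2 gives $\alpha=1080$ and $\beta=9\cdot1080$. ∎

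### 4.2. Proof of Theorem 1.0.1

Combine Theorem 1.2.1 with Proposition 2.4.2. ∎

**Corollary 4.2.1.** *The orbit closure of a general cubic surface in $\mathbf P^{19}$ has degree $96120$.*

*Proof.* Restrict to the scalars in $G$, with $\sigma$ their weight on $V$. They act on $W$ with weight $-\sigma$, so a cone of codimension 4 and degree $d$ has class $d\sigma^4$. Since $v_i$ restricts to $\binom4i\sigma^i$, we get $d=1080\,(96-16+9)=96120$. ∎

## 5. Surfaces with Eckardt points

An *Eckardt point* is a point where three lines of the surface meet. In the second slice, Eckardt points are detected by the vanishing of $u_1$ and $u_6$.

**Lemma 5.0.1.** *Let $F$ be smooth with $e$ Eckardt points. Exactly $3e$ of the forms $E_\nu$ have $u_1=0$, and these have $u_2\ne0$. Exactly $3e$ have $u_6=0$, and these have $u_5\neq0$.*

*Proof.* In (3.1), the point $p=[0:0:1:0]$ is a ramification point of $L=\{x=y=0\}$. Its tangent plane $x=0$ cuts out the curve $y(w^2+u_1yz+u_2y^2)=0$. If $u_1=u_2=0$, the surface is singular at the points where $x=w=z^2+u_3y^2=0$. So for a smooth surface, $u_1=0$ forces $u_2\ne0$, and $p$ is an Eckardt point exactly when $u_1=0$.

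The pencil on $L$ is cut out by the residual conics of the planes through $L$. Hence an Eckardt point is a ramification point on each of its three lines. By Proposition 3.2.1, each pair consisting of a line and one of its ramification points occurs as $(L,p)$ for exactly one $\nu$. This proves the first assertion. The second follows by exchanging $(x,z)$ with $(y,w)$. ∎

*Proof of Theorem 1.4.1.* By (3.3), the rays spanned by $\chi_1,\dots,\chi_6$ occur in this order in a strictly convex cone. For $i<j$, put
$$d_{ij}=|\det(\chi_i,\chi_j)|,\qquad C_{ij}=d_{ij}\prod_{l\ne i,j}\chi_l .$$
For $i<j<k$, we have $d_{ik}\chi_j=d_{jk}\chi_i+d_{ij}\chi_k$. Multiplying by the other three weights gives $C_{ik}=C_{ij}+C_{jk}$.

By Lemmas 2.5.2 and 5.0.1, each term of (3.2) equals some $C_{ij}$. Here $i=2$ if $u_1=0$ and $i=1$ otherwise, while $j=5$ if $u_6=0$ and $j=6$ otherwise. Hence
$$|\Gamma_F|\,[Z_F]_T=54\,C_{16}-3e\,(C_{12}+C_{56}).$$
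The first term was computed in Proposition 3.2.2. Since $d_{12}=d_{56}=2$, we have
$$C_{12}+C_{56}=2\chi_3\chi_4(\chi_5\chi_6+\chi_1\chi_2)=8\sigma\tau\left((\sigma+\tau)^2+15(\sigma-\tau)^2\right).$$
Equation (4.1) holds for every smooth $F$. It now gives $|\Gamma_F|\,\alpha=1080-24e$ and $|\Gamma_F|\,\beta=9720+360e$, which is the stated class. The degree follows as in Corollary 4.2.1. ∎

For example, the Fermat cubic ($e=18$, $|\Gamma_F|=648$) has an orbit closure of degree $105$. The Clebsch cubic ($e=10$, $|\Gamma_F|=120$) has one of degree $671$.
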